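\documentclass[conference,onecolumn]{IEEEtran}

\usepackage[letterpaper,margin=0.75in,footskip=0.75in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\hth}{\widehat{\boldsymbol{\theta}}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\hde}{\widehat{\boldsymbol{\delta}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\title{A Short Proof of Incentive Compatibility in\\ Two-Stage Repeated Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

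\begin{document}

\maketitle

\begin{abstract}
Satchidanandan and Dahleh gave a mechanism for two-stage repeated stochastic games under which truth-telling is a Dominant Strategy Non-Bankrupting Equilibrium (DNBE), is individually rational, and maximizes social welfare. We give a short, self-contained proof of their theorem. It takes one limit point of the empirical distribution of types and bids, and applies the one-shot Vickrey--Clarke--Groves argument there. The original statement needs one correction, because its definition of truthfulness admits strategies that lie often enough to go bankrupt. We prove each of its conclusions for every truthful strategy for which that conclusion is true.
\end{abstract}

\section{Introduction}\label{introduction}

An electricity market has to commit resources a day before its participants know what they will need or be able to supply. The operator can ask for forecasts today and for realizations tomorrow, but a participant may misreport either. Since the market runs every day, the operator can also check whether the reported realizations bear out the forecasts. Satchidanandan and Dahleh \cite{SD} modeled this situation as a two-stage repeated stochastic game.

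Their mechanism charges a Vickrey--Clarke--Groves (VCG) payment based on the reported distributions, and fines any player whose daily bids fail certain frequency tests. Their main result \cite[Theorem 1]{SD} is that truth-telling is then a best response to any strategies of the others, however history-dependent, that do not bankrupt the players using them. The mechanism is also individually rational and efficient.

The proof of incentive compatibility in \cite{SD} has four parts besides a martingale estimate. It shows by an induction over the players that the empirical distribution of the bids converges to a product. It bounds the welfare over a set of couplings by simulating a deviation with a randomized decision rule. It asserts that the empirical joint distributions of types and bids approach that set. Finally, it transfers the bound by uniform continuity. The first and the third parts rely on arguments that are omitted. We know of no other proof of the theorem.

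We replace all four parts by one observation. A player's utility is a limit inferior, so an upper bound along \emph{one} subsequence of days is enough. We take any subsequence along which the empirical distribution converges. In the limit, the frequency tests become exact statements of independence, and the one-shot VCG inequality finishes the proof in a single display. No limit has to be shown to exist, and no coupling has to be constructed or approximated. Besides the Borel--Cantelli lemma and the strong law of large numbers, the only result that the proof quotes is the Azuma--Hoeffding inequality.

Two corrections to \cite{SD} come out of the argument.\footnote{All comments on \cite{SD} refer to its arXiv version of March 2022.} The first concerns the statement. A strategy is called truthful there if it lies only on a set of days of density zero. Some such strategies have utility $-\infty$, so the equilibrium and individual rationality claims are false when read literally. We prove them for all non-bankrupting truthful strategies, which is exactly the class for which they can hold. We also show that this class contains the strategy that never lies, and every truthful strategy that lies rarely enough. The second correction concerns the proof. The welfare bound in \cite{SD} fails for some of the couplings for which it is claimed, and our limit point has the independence property that is missing.

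Section \ref{problemFormulation} recalls the model. Section \ref{mechanismDesign} describes the mechanism and contains the whole proof. Section \ref{necessity} justifies the two corrections and discusses infinite type spaces; the proof does not depend on it. Section \ref{relatedWork} credits earlier work, and Section \ref{conclusion} concludes.

\noindent\textbf{Notation:} We keep the symbols of \cite{SD}. Vectors are in boldface, bids carry a hat, $\mathbf{x}_{-i}$ is $\mathbf{x}$ without its $i$th entry, and $x^l=(x(1),\hdots,x(l))$. For a profile $\bth$ of distributions, $\bde\sim\bth$ means that $\bde$ has law $\theta_1\times\hdots\times\theta_n$.

\section{Problem Formulation}\label{problemFormulation}

The model and the definitions in this section are those of \cite{SD}. There are $n$ players and a social planner, and the game is specified by
\begin{enumerate}
    \item a finite set $\Delta$ of types,\footnote{Finiteness is implicit in \cite{SD}, whose proof uses the compactness of the set of all distributions on $\Delta\times\Delta^n$. See also Section \ref{infiniteTypes}.}
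    \item a set $\Theta$ of probability mass functions on $\Delta$, called supertypes,
    \item sets $\mathcal{O}_1$ and $\mathcal{O}_2$ of first- and second-stage outcomes,
    \item valuations $v_i:\Delta\times\mathcal{O}_1\times\mathcal{O}_2\to\mathbb{R}$ and a cost $c:\mathcal{O}_1\times\mathcal{O}_2\to\mathbb{R}$.
\end{enumerate}
The social welfare at the type profile $\bd\in\Delta^n$ is $w(\bd,o_1,o_2)\coloneqq\sum_{j=1}^nv_j(d_j,o_1,o_2)-c(o_1,o_2)$. For $\bth\in\Theta^n$, the optimal expected welfare is
\begin{align}
    W^*(\bth)\coloneqq\max_{o_1\in\mathcal{O}_1,\;g:\Delta^n\to\mathcal{O}_2}\E_{\bde\sim\bth}\big[w(\bde,o_1,g(\bde))\big].\label{Wstar}
\end{align}
The planner uses decision rules $g_1^*$ and $g_2^*$ such that $o_1=g_1^*(\bth)$ and $g=g_2^*(\bth,\cdot)$ attain this maximum for every $\bth$. The optimal expected welfare in the absence of player $i$ is written $W^*(\bth_{-i})$.

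Player $i$ privately knows its supertype $\theta_i\in\Theta$, and on each day $l=1,2,\hdots$ it privately observes its type $\delta_i(l)$. The profiles $\bde(1),\bde(2),\hdots$ are Independent and Identically Distributed (IID) with $\bde(l)\sim\bth$.

\subsection{Strategies and strategy profiles}

A strategy $S_i$ specifies two things as a function of $\theta_i$. The first is a supertype bid $\widehat{\theta}_i\in\Theta$, submitted once. The second is a policy that draws the type bid $\widehat{\delta}_i(l)\in\Delta$ on each day $l$, with private randomization, from a distribution that depends on $\delta_i^l$, $\widehat{\delta}_i^{l-1}$, the first-stage outcome, and the second-stage outcomes of earlier days. The pair of outcomes on day $l$ is $\hg(\hde(l))$, where
\begin{align*}
    \hg(\bd)\coloneqq\big(g_1^*(\hth),g_2^*(\hth,\bd)\big).
\end{align*}
No player sees another's current type before bidding. Hence, under every strategy profile $\bS=(S_1,\hdots,S_n)$,
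\begin{align}
    \delta_i(l)\text{ is independent of }\big(\bde^{l-1},\hde^{l-1},\hde_{-i}(l)\big).\label{fresh}
\end{align}

\subsection{Truthful strategies}

\begin{definition}\label{truthfulDefn}
A strategy of player $i$ is \emph{truthful} if it always bids $\widehat{\theta}_i=\theta_i$ and if, for each supertype and each first-stage outcome, it bids $\widehat{\delta}_i(l)=\delta_i(l)$ on all days outside a deterministic set $\mathcal{L}$ whose counting function $m(L)\coloneqq|\mathcal{L}\cap\{1,\hdots,L\}|$ satisfies $m(L)/L\to0$.
\end{definition}

\subsection{Payments and utilities}

On day $l$, player $i$ pays an amount $p_{i,l}$ that depends on the bids made so far. Its utility and the long-term average social welfare are the random variables
\begin{align*}
    u_i(\bS)\coloneqq\liminf_{L\to\infty}\frac1L\sum_{l=1}^L\Big[v_i\big(\delta_i(l),\hg(\hde(l))\big)-p_{i,l}\Big],\qquad
    q(\bS)\coloneqq\liminf_{L\to\infty}\frac1L\sum_{l=1}^Lw\big(\bde(l),\hg(\hde(l))\big).
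\end{align*}

\subsection{Dominant Strategy Non-Bankrupting Equilibrium}

\begin{definition}\label{NBDefn}
A strategy $S_i$ is \emph{non-bankrupting} if $u_i(S_i,\bS_{-i})>-\infty$ almost surely for every $\bS_{-i}$ and every $\bth$. A profile is non-bankrupting if each of its strategies is.
\end{definition}

\begin{definition}\label{DNBEDefn}
A non-bankrupting profile $\bS$ is a \emph{Dominant Strategy Non-Bankrupting Equilibrium} if
$$u_i(S_i,\bS'_{-i})\geq u_i(S'_i,\bS'_{-i})\quad\text{almost surely}$$
for every player $i$, every strategy $S_i'$, every non-bankrupting $\bS'_{-i}$, and every $\bth$.
\end{definition}

\section{Efficiency and Incentive Compatibility of the Mechanism}\label{mechanismDesign}

The mechanism of \cite{SD} charges $p_{i,l}\coloneqq p_i^F+p_{i,l}^S$. Both terms involve $\nu_i\coloneqq\E_{\bde\sim\hth}[v_i(\delta_i,\hg(\bde))]$, the expected valuation of player $i$ according to the supertype bids.

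\subsection{First-stage payment}

The first term is the VCG payment
\begin{align}
    p_i^F\coloneqq W^*(\hth_{-i})-\big[W^*(\hth)-\nu_i\big].\label{piF}
\end{align}

\subsection{Second-stage payment}

For $t\in\Delta$ and $\bd\in\Delta^n$, the planner tracks the statistics
\begin{align}
    \widehat{f}_{i,t}(L)&\coloneqq\frac1L\sum_{l=1}^L\Big[\ind{\widehat{\delta}_i(l)=t}-\widehat{\theta}_i(t)\Big],\label{fhat}\\
    \widehat{h}_{i,\bd}(L)&\coloneqq\frac1L\sum_{l=1}^L\Big[\ind{\widehat{\delta}_i(l)=d_i}-\widehat{\theta}_i(d_i)\Big]\ind{\hde_{-i}(l)=\bd_{-i}}.\label{hhat}
\end{align}
Player $i$ is \emph{penalized} on day $l$, an event denoted by $E_i(l)$, if $|\widehat{f}_{i,t}(l)|\geq r(l)$ for some $t$ or $|\widehat{h}_{i,\bd}(l)|\geq r(l)$ for some $\bd$. The second term of the payment is
\begin{align}
    p_{i,l}^S\coloneqq v_i\big(\widehat{\delta}_i(l),\hg(\hde(l))\big)-\nu_i+J_p(l)\mathds{1}_{E_i(l)}.\label{piS}
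\end{align}
The windows $r(l)$ and the penalties $J_p(l)\geq0$ are any sequences such that, for some $\gamma>0$,
\begin{align}
    r(l)\to0,\qquad r(l)\geq\sqrt{\frac{\ln(2l^{1+\gamma})}{2l}}\ \text{ for all large }l,\qquad \frac{J_p(l)}{l}\to\infty.\label{parameters}
\end{align}

\begin{theorem}\label{mainTheorem}
The following hold under the payments (\ref{piF}) and (\ref{piS}).
\begin{enumerate}
    \item Every non-bankrupting truthful strategy profile is a DNBE.
    \item If $W^*(\bth)\geq W^*(\bth_{-i})$ for all $i$ and $\bth$, then a non-bankrupting truthful strategy almost surely earns a nonnegative utility, whatever the strategies of the other players.
    \item Every truthful strategy profile $\bS$ has $q(\bS)=W^*(\bth)$ almost surely.
    \item A truthful strategy is non-bankrupting if each of its exceptional sets satisfies $\limsup_{L\to\infty}m(L)/(Lr(L))<1$. In particular, the strategy that never lies is non-bankrupting.
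\end{enumerate}
\end{theorem}

The first three statements are \cite[Theorem 1]{SD} with ``non-bankrupting'' inserted in the first two. The insertion excludes only cases in which the conclusion is false: a DNBE is non-bankrupting by definition, and so is a strategy that guarantees a nonnegative utility.

\begin{proof}
We need one standard estimate.

\begin{lemma}\label{martingaleLemma}
If $M$ is a martingale with $M(0)=0$ and increments in $[-1,1]$, then $M(L)=o(Lr(L))$ almost surely.
\end{lemma}
\begin{proof}
The maximal form of the Azuma--Hoeffding inequality \cite{Hoeffding,Azuma} states that such a martingale satisfies
\begin{align}
    \mathbb{P}\Big(\max_{L\leq N}|M(L)|\geq a\Big)\leq2e^{-a^2/(2N)}\label{azuma}
\end{align}
for all $N\geq1$ and $a>0$. For $N=2^k$ and $a=\epsilon\sqrt{k2^k}$, the bound is $2e^{-\epsilon^2k/2}$, which is summable in $k$ for every $\epsilon>0$. By the Borel--Cantelli lemma, $\max_{L\leq2^k}|M(L)|=o(\sqrt{k2^k})$ almost surely. Taking $k=\lceil\log_2L\rceil$ gives $M(L)=o(\sqrt{L\ln L})$, and $Lr(L)\geq\sqrt{(L\ln L)/2}$ for large $L$ by (\ref{parameters}).
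\end{proof}

Fix $\bth$, a player $i$, and any strategy profile $\bS$. Define $f_{i,t}$ and $h_{i,\bd}$ by (\ref{fhat}) and (\ref{hhat}) with the true $\delta_i(l)$ and $\theta_i$ in place of $\widehat{\delta}_i(l)$ and $\widehat{\theta}_i$, leaving the bids of the other players as they are. By (\ref{fresh}), $Lf_{i,t}(L)$ and $Lh_{i,\bd}(L)$ are martingales with respect to the history of all types and bids, and their increments lie in $[-1,1]$. So, whether or not player $i$ is truthful, almost surely
\begin{align}
    f_{i,t}(L)=o(r(L))\quad\text{and}\quad h_{i,\bd}(L)=o(r(L))\qquad\text{for all }t\text{ and }\bd.\label{typesPass}
\end{align}

\smallskip\noindent\emph{Utilities.} By (\ref{piF}) and (\ref{piS}), the valuation of player $i$ on day $l$ less its payment equals
$$W^*(\hth)-W^*(\hth_{-i})+G\big(\delta_i(l),\hde(l)\big)-J_p(l)\mathds{1}_{E_i(l)},$$
where
$$G(t,\bd)\coloneqq v_i(t,\hg(\bd))-v_i(d_i,\hg(\bd))=w\big((t,\bd_{-i}),\hg(\bd)\big)-w\big(\bd,\hg(\bd)\big).$$
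The function $G$ is bounded since its domain is finite, while a penalty on day $L$ lowers the $L$-day average by $J_p(L)/L\to\infty$. Hence $u_i(\bS)=-\infty$ if player $i$ is penalized infinitely often. Otherwise $u_i(\bS)$ is finite, and
\begin{align}
    u_i(\bS)=W^*(\hth)-W^*(\hth_{-i})+\liminf_{L\to\infty}\frac1L\sum_{l=1}^LG\big(\delta_i(l),\hde(l)\big).\label{utility}
\end{align}

\smallskip\noindent\emph{Truthful strategies.} Let $S_i$ be truthful. Then $\widehat{f}_{i,t}(L)$ and $\widehat{h}_{i,\bd}(L)$ differ from $f_{i,t}(L)$ and $h_{i,\bd}(L)$ by at most $m(L)/L$. Under the hypothesis of the fourth statement, (\ref{typesPass}) shows that almost surely they are all eventually smaller than $r(L)$ in absolute value. This proves the fourth statement.

Next, $G$ vanishes on the days on which player $i$ does not lie, and these days have density one. So if $S_i$ is truthful and non-bankrupting, then (\ref{utility}) gives, for every $\bS_{-i}$,
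\begin{align}
    u_i(\bS)=W^*(\theta_i,\hth_{-i})-W^*(\hth_{-i})\quad\text{almost surely}.\label{truthfulUtility}
\end{align}
This proves the second statement. If all players are truthful, then outside a set of days of density zero, the bounded daily welfare agrees with the IID sequence $w(\bde(l),\hg(\bde(l)))$, whose mean is $W^*(\bth)$. The strong law of large numbers gives the third statement.

\smallskip\noindent\emph{Deviations.} Let $S_i$ be arbitrary and let $\bS_{-i}$ be non-bankrupting. The right-hand side of (\ref{truthfulUtility}) is a constant that does not depend on $S_i$. For the first statement, it remains to show that $u_i(\bS)$ is almost surely at most this constant.

Almost surely, (\ref{typesPass}) holds and every player $j\neq i$ is penalized only finitely often. Fix such a sample path. We may assume that player $i$ too is penalized only finitely often, since otherwise $u_i(\bS)=-\infty$. As $r(L)\to0$, we then have $\widehat{h}_{j,\bd}(L)\to0$ and $h_{i,\bd}(L)\to0$ for all $j$ and $\bd$.

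The empirical distributions of the pairs $(\delta_i(l),\hde(l))$, $l\leq L$, live on the finite set $\Delta\times\Delta^n$, so they converge to a distribution $Q$ along some subsequence of values of $L$. Let $(X,\bY)$ have law $Q$, and put $\bZ\coloneqq(X,\bY_{-i})$, with $X$ in position $i$. Passing to the limit in $\widehat{h}_{j,\bd}$ and $h_{i,\bd}$ along the subsequence gives, for all $j$ and $\bd$,
\begin{align}
    Q(\bY=\bd)=\widehat{\theta}_j(d_j)\,Q(\bY_{-j}=\bd_{-j}),\qquad
    Q(\bZ=\bd)=\theta_i(d_i)\,Q(\bY_{-i}=\bd_{-i}).\label{independence}
\end{align}
The first identity says that each $Y_j$ has law $\widehat{\theta}_j$ and is independent of the vector $\bY_{-j}$, so $\bY\sim\hth$. The second then says that $\bZ\sim(\theta_i,\hth_{-i})$. A limit inferior is at most any subsequential limit, so (\ref{utility}) yields
\begin{align}
    u_i(\bS)+W^*(\hth_{-i})&\leq W^*(\hth)+\E_Q\big[G(X,\bY)\big]\nonumber\\
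    &=\E_Q\big[w(\bZ,\hg(\bY))\big]
    \leq\E_Q\Big[\max_{\bd\in\Delta^n}w(\bZ,\hg(\bd))\Big]
    \leq W^*(\theta_i,\hth_{-i}).\label{vcg}
\end{align}
The equality holds because $\bY\sim\hth$ gives $\E_Q[w(\bY,\hg(\bY))]=W^*(\hth)$. The last inequality holds because all the pairs $\hg(\bd)$ share one first-stage outcome, so choosing a best one for each value of $\bZ$ is among the rules over which (\ref{Wstar}) maximizes. This proves the first statement.
\end{proof}

\section{Necessity of the Hypotheses}\label{necessity}

\subsection{Truthful strategies that are bankrupting}

The next result shows that the first two statements of \cite[Theorem 1]{SD}, as well as \cite[Lemma 1]{SD}, cannot hold for all the strategies of Definition \ref{truthfulDefn}, however the parameters of the mechanism are chosen.

\begin{proposition}
If $|\Delta|\geq2$, then for all $r$ and $J_p$ satisfying (\ref{parameters}) and every $\theta_i$, player $i$ has a truthful strategy whose utility at $\theta_i$ is almost surely $-\infty$.
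\end{proposition}
\begin{proof}
Choose $t$ with $\theta_i(t)<1$. The sequence $b(l)\coloneqq\min\{1,\sup_{k\geq l}\sqrt{r(k)}\}$ is nonincreasing and tends to zero. Hence $m(L)\coloneqq\lfloor b(1)+\hdots+b(L)\rfloor$ is the counting function of a set $\mathcal{L}$ of density zero. For large $L$ we have $m(L)\geq L\sqrt{r(L)}-1$, and so $m(L)/(Lr(L))\to\infty$. Let player $i$ bid its true supertype, bid $t$ on the days in $\mathcal{L}$, and bid its true type on all other days. This strategy is truthful, and
$$L\widehat{f}_{i,t}(L)=(1-\theta_i(t))\,m(L)+\sum_{l\leq L,\;l\notin\mathcal{L}}\big[\ind{\delta_i(l)=t}-\theta_i(t)\big].$$
By Lemma \ref{martingaleLemma}, the sum is almost surely $o(Lr(L))$. The player is therefore penalized on all sufficiently late days.
\end{proof}

When $\theta_i(t)=0$, the same identity shows that bidding $t$ on any set with $\limsup_L m(L)/(Lr(L))>1$ is bankrupting. So the constant $1$ in the fourth statement of Theorem \ref{mainTheorem} cannot be increased in general.

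\subsection{Independence of a player's type from the other bids}

In our notation, \cite{SD} claims that $\E[w(\bZ,\hg(\bY))]\leq W^*(\theta_i,\hth_{-i})$ for \emph{every} coupling of $X\sim\theta_i$ with $\bY\sim\hth$. These marginals do not suffice. Take $n=2$, $i=1$, a single first-stage outcome, $\Delta=\mathcal{O}_2=\{0,1\}$, $c=0$, and $v_j(t,o_1,o_2)=j\cdot\ind{t=o_2}$. Let all supertypes and supertype bids be uniform. The optimal rule follows the bid of player $2$, and $W^*=5/2$. The coupling $X=Y_2$, however, gives an expected welfare of $3$.

The second identity in (\ref{independence}) excludes such couplings. It requires no additional estimate, since it comes from the martingale that keeps an honest player from being penalized.

\subsection{Infinite type spaces}\label{infiniteTypes}

The theorem fails for infinite $\Delta$ unless something else is assumed. Take one player, a single outcome in each stage, $\Delta=\{0,1,2,\hdots\}$, $c=0$, $v_1(t,o_1,o_2)=-t$, and let the only supertype be the point mass at $0$. Never lying earns $0$. Now bid $l$ on each day $l\in\{1,2,4,8,\hdots\}$, and $0$ on the other days. All the statistics are at most $(1+\log_2L)/L$ in absolute value, so there are finitely many penalties, and the utility is $\liminf_L\frac1L\sum_{2^k\leq L}2^k=1$.

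If $\Delta$ is countable and the valuations and the cost are bounded, then Theorem \ref{mainTheorem} remains true, with three changes to the proof.
\begin{enumerate}
    \item Inequality (\ref{azuma}) holds for martingales in a separable Hilbert space with increments of norm at most $1$ \cite[Theorem 3.5]{Pinelis}, and hence so does Lemma \ref{martingaleLemma}. The $\ell^2$-valued martingales $(Lf_{i,t}(L))_t$ and $(Lh_{i,\bd}(L))_{\bd}$ have increments of norm at most $\sqrt2$, so (\ref{typesPass}) holds uniformly in $t$ and $\bd$.
    \item On the sample path fixed in the proof, $f_{i,t}(L)\to0$ and $\widehat{f}_{j,t}(L)\to0$. Thus the one-dimensional marginals of the empirical distributions converge to $\theta_i$ and the $\widehat{\theta}_j$. The empirical distributions are therefore tight, and a subsequence converges in total variation.
    \item The maximum in (\ref{vcg}) becomes a supremum. For each value of $\bZ$, choose a $\bd$ that attains it to within $\epsilon$, and then let $\epsilon\to0$.
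\end{enumerate}

\section{Related Work}\label{relatedWork}

The model, the equilibrium notion, the mechanism and the theorem are due to \cite{SD}, which generalizes a mechanism for energy storage markets \cite{SDstorage}. The decomposition of the utility behind (\ref{utility}) is also from \cite{SD}, as is the martingale $Lh_{i,\bd}(L)$, which is treated there by the Azuma--Hoeffding inequality for a truthful player. What we add is its use for a deviating player, the reduction to one limit point, and the corrected statement. Reference \cite{SRD} adapts the mechanism to demand response and refers to \cite{SD} for the proof. The one-shot two-stage game comes from \cite{ISS}, where the welfare maximizer is implemented in sequential ex post equilibrium, and \cite{SMR} develops that approach for electricity markets. Neither of these two papers treats repeated play.

The ingredients of our argument have a longer history. Inequality (\ref{vcg}) is the classical argument for VCG mechanisms \cite{Vickrey,Clarke,Groves}. Reference \cite{JS} links many copies of a decision problem by requiring the reports to match a known distribution, and adds tests of correlation to deter collusion. Reference \cite{ET} tests each player's reports conditionally on those of the others, so that an honest player secures approximately its target payoff whatever the others do. The idea that such tests force the reports to be nearly independent, whose limiting form is the first identity in (\ref{independence}), belongs to this line of work. Describing a reporting strategy by the joint distribution of true and reported types is central to \cite{RSV} and to the optimal transport analysis of quotas in \cite{BK}. In these four papers, the distribution against which reports are checked is fixed in advance and is not bid by the players. Finally, passing to a limit point of empirical frequencies is a standard device in average-reward control; see, for example, \cite{Derman}.

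\section{Conclusion}\label{conclusion}

We have given a short proof that the mechanism of Satchidanandan and Dahleh makes truth-telling a dominant strategy non-bankrupting equilibrium, is individually rational, and maximizes social welfare. A non-bankrupting truthful player earns exactly its marginal contribution to the expected welfare. Against non-bankrupting opponents, any other strategy either goes bankrupt or, at a limit point of the empirical distribution, amounts to a deviation in a one-shot VCG mechanism, and so earns no more.

\end{document}
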